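\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smax}{s_{\max}}
\newcommand{\myparagraph}[1]{{\vspace*{0.06in}\noindent{\bf #1~}}}

\title{A Parity Analysis of the First Homology of Nerves and Mappers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mappers and related summaries of data replace a space $X$ by the nerve $N(\cU)$ of a cover. Dey, M\'emoli and Wang proved that, for a cover by path-connected open sets, the nerve map $H_1(X)\to H_1(N(\cU))$ is surjective. They also showed that it kills the small generators of a minimal basis and keeps independent those more than four times as large as every cover element.

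We give a short proof of both statements. One identity says that the nerve map counts, modulo $2$, the crossings of a cycle between each pair of cover elements. The image and the kernel then both follow from the fact that an even number of points in a path-connected set can be joined in pairs. The proof uses no auxiliary space, no map from the nerve back to $X$, and no spectral sequence. It also lowers the factor four to two, which is optimal.
\end{abstract}

\section{Introduction}

A common way to summarize a space $X$ is to cover it by a family of sets $\cU$ and record only which sets meet. The record is the nerve $N(\cU)$. The mapper \cite{SMC07} and the multiscale mapper \cite{DMW16} are summaries of this kind. Their cover elements are path connected by construction, but nothing is known about the intersections, so the nerve theorem does not apply.

Dey, M\'emoli and Wang \cite{DMW17} showed that path connectivity alone controls one-dimensional homology; see also the book \cite{DW22}. Their main result has two parts.\footnote{Statement numbers refer to the arXiv version of \cite{DMW17}. Its further results on Reeb spaces and on higher-dimensional persistence are not treated here.} The nerve map induces a surjection $H_1(X)\to H_1(N(\cU))$ \cite[Theorem 8]{DMW17}. Moreover, if $X$ has a pseudometric, the sizes of the generators in a minimal basis of $H_1(X)$ indicate which of them survive \cite[Theorem 21]{DMW17}. The first part is proved by way of a blowup of $X$, together with the theorem that this blowup is homotopy equivalent to $X$. The second uses a chain map from the nerve back to $X$, and homotopies, three for each edge, that straighten the round trip.

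Two other routes are known. Earlier, Brazas and Fabel \cite{BF14} had proved that the nerve map is surjective on fundamental groups, with kernel normally generated by loops made of two paths, each in one cover element. They characterize this subgroup by a discrete homotopy relation on paths and then prove exactness in three parts. Alternatively, one can compare the two spectral sequences of the Mayer--Vietoris double complex \cite[VII.4]{Brown}. Gillespie \cite{Gil22}, following Meshulam, proves a nerve theorem in this way. The lowest case of that proof gives a surjection on $H_1$. To reach the results of \cite{DMW17}, one must still identify it with the nerve map and examine its kernel.

\myparagraph{New work.}
We obtain both parts from one description of the nerve map. Cut a cycle into pieces, each lying in a cover element, and keep an edge of the nerve when the cycle crosses between its two elements an odd number of times. A three-step computation shows that the result represents the image of the cycle (Proposition~\ref{prop:trace}). To lift a cycle of the nerve, we prescribe the crossing points and pair them up at each \emph{vertex} (Theorem~\ref{thm:surj}, Section~\ref{sec:surj}). To break a dying cycle into small ones, we pair them up at each \emph{edge}, and this yields the size theorem (Theorem~\ref{thm:size}, Section~\ref{sec:size}). No loops are ordered, based or deformed. The only theorem of homology theory that we quote is the agreement of simplicial and singular homology, which is already needed to state the results.

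The contribution is this proof, and its ingredients have precedents. Choosing points in overlaps and joining them inside cover elements is a classical device, used in \cite{DMW17}; the final step on minimal bases also follows that paper. The cone over a singular simplex is standard. The data in Definition~\ref{def:trace} form a $1$-cycle of the total Mayer--Vietoris complex, and our pairings can be read as a low-degree chase in it, although we need no result about that complex. Proposition~\ref{prop:kernel} is the homological form of the kernel theorem in \cite{BF14}, so the improved constant is implicit in that work.

\section{Topological background}

\myparagraph{Covers and nerve maps.}
Let $X$ be a topological space. Throughout, $\cU=\{U_\alpha\}_{\alpha\in A}$ is a \emph{path-connected cover} of $X$, meaning a cover by nonempty path-connected open sets. It may be infinite, and $X$ need not be compact. The simplices of the \emph{nerve} $N=N(\cU)$ are the finite nonempty sets $\sigma\subseteq A$ for which $U_\sigma:=\bigcap_{\alpha\in\sigma}U_\alpha$ is nonempty. We write $u_\alpha$ for the vertex of the realization $|N|$ indexed by $\alpha$.

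\begin{definition}[Nerve map]
A \emph{nerve map} is a continuous map $\phi:X\to|N|$ such that the $u_\alpha$-coordinate of $\phi(x)$ is zero whenever $x\notin U_\alpha$.
\end{definition}

The map studied in \cite{DMW17} is $\phi(x)=\sum_\alpha\varphi_\alpha(x)u_\alpha$, for a partition of unity $\{\varphi_\alpha\}$ subordinate to $\cU$. It is a nerve map in this sense. From now on $\phi$ is any nerve map. By the definition,
\begin{equation}\label{eq:simplex}
\text{if } x\in U_\sigma, \text{ then $\phi(x)$ and the vertices $u_\alpha$, $\alpha\in\sigma$, lie in one simplex of } |N|.
\end{equation}

\myparagraph{Chains and parity.}
As in \cite{DMW17}, coefficients are in $\Z_2$. We write $C_k(Y)$ for the singular $k$-chains of $Y$, and $a\sim b$ when $a+b$ is a boundary. Order $A$, and regard each simplex of $N$ as an affine singular simplex of $|N|$. This induces an isomorphism $H_1(N)\cong H_1(|N|)$ \cite[\S 34]{Munkres}, by which we identify the two groups. Thus $\phi$ induces a map $\phi_*:H_1(X)\to H_1(N)$.

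A $0$-chain $w$ is a finite set of points. Let $\eps(w)\in\Z_2$ be the parity of their number.

\begin{fact}\label{fact:parity}
In a path-connected space, a $0$-chain $w$ is a boundary if and only if $\eps(w)=0$.
\end{fact}

Indeed, every path has two ends, and an even set of points can be joined in pairs by paths.

\section{Surjectivity in $H_1$}\label{sec:surj}

We first express $\phi_*$ as a count of crossings, and then read off its surjectivity. The letter $e$ always denotes an edge of $N$.

\subsection{Traces}

\begin{definition}[Trace]\label{def:trace}
Suppose that chains $c_\alpha\in C_1(U_\alpha)$ and $w_e\in C_0(U_e)$, all but finitely many of them zero, satisfy
\begin{equation}\label{eq:cut}
\partial c_\alpha=\sum_{e\ni\alpha}w_e\qquad\text{for every }\alpha\in A.
\end{equation}
Then $\gamma=\sum_e\eps(w_e)\,e$ is called a \emph{trace} of $z=\sum_\alpha c_\alpha$.
\end{definition}

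Here $c_\alpha$ is the part of $z$ assigned to $U_\alpha$, and $w_{\{\alpha,\beta\}}$ is the set of points where $z$ crosses between $U_\alpha$ and $U_\beta$. Both $z$ and $\gamma$ are cycles: summing \eqref{eq:cut} over $\alpha$ gives $\partial z=0$, and applying $\eps$ to it gives $\partial\gamma=0$.

\begin{proposition}\label{prop:trace}
If $\gamma$ is a trace of $z$, then $\phi_*[z]=[\gamma]$.
\end{proposition}

\begin{proof}
For $x\in U_\alpha$, let $K_\alpha x$ be the straight segment from $u_\alpha$ to $\phi(x)$, and extend $K_\alpha$ linearly to $C_0(U_\alpha)$. By \eqref{eq:simplex}, these segments lie in $|N|$, and so do the following two triangles.
\begin{itemize}
\item For a path $p$ in $U_\alpha$, the cone\footnote{This is the map $(t_0,t_1,t_2)\mapsto t_0u_\alpha+(1-t_0)\,\phi\big(p(t_2/(1-t_0))\big)$, with value $u_\alpha$ at $t_0=1$. It is continuous even when $N$ is infinite, because the compact image of $\phi p$, and hence the cone, involves only finitely many vertices.} over $\phi p$ with apex $u_\alpha$ has boundary $\phi p+K_\alpha\partial p$.
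\item For $e=\{\alpha<\beta\}$ and $x\in U_e$, the affine triangle $(u_\alpha,u_\beta,\phi(x))$ has boundary $K_\alpha x+K_\beta x+e$.
\end{itemize}
Using the first triangle, then \eqref{eq:cut}, and then the second triangle, we get
\[
\phi z\;\sim\;\sum_\alpha K_\alpha\partial c_\alpha
\;=\;\sum_{e=\{\alpha,\beta\}}(K_\alpha+K_\beta)\,w_e
\;\sim\;\sum_e\eps(w_e)\,e. \qedhere
\]
\end{proof}

\subsection{From the space to a nerve}

\begin{theorem}[{\cite[Theorem 8]{DMW17}}]\label{thm:surj}
For every path-connected cover $\cU$, the map $\phi_*:H_1(X)\to H_1(N(\cU))$ is surjective.
\end{theorem}

\begin{proof}
Let $\gamma$ be a simplicial $1$-cycle. Take $w_e$ to be one point of $U_e$ for each edge $e$ of $\gamma$, and zero for all other edges. Every vertex $\alpha$ has even degree in $\gamma$, so by Fact~\ref{fact:parity} there is a $c_\alpha\in C_1(U_\alpha)$ with $\partial c_\alpha=\sum_{e\ni\alpha}w_e$. For $\alpha$ not on $\gamma$, take $c_\alpha=0$. Then $\gamma$ is a trace of $z=\sum_\alpha c_\alpha$, and so $\phi_*[z]=[\gamma]$.
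\end{proof}

\subsection{From one nerve to another}\label{sec:nerves}

Let $\cV=\{V_\beta\}_{\beta\in B}$ be a second path-connected cover. A \emph{map of covers} is a function $\theta:A\to B$ with $U_\alpha\subseteq V_{\theta(\alpha)}$ for all $\alpha$. It induces a simplicial map $\tau:N(\cU)\to N(\cV)$. If the $\beta$-coordinate of $|\tau|(\phi(x))$ is positive, then $x\in U_\alpha\subseteq V_\beta$ for some $\alpha\in\theta^{-1}(\beta)$. So $|\tau|\circ\phi$ is a nerve map for $\cV$, and Theorem~\ref{thm:surj} applies to it.

\begin{corollary}[{\cite[Theorem 13]{DMW17}}]\label{cor:nerves}
The map $\tau_*:H_1(N(\cU))\to H_1(N(\cV))$ is surjective.
\end{corollary}

\section{Analysis of surviving $H_1$-classes}\label{sec:size}

We now know that every class of the nerve comes from $X$. It remains to see which classes of $X$ are lost.

\subsection{$H_1$-classes in nerves}

Let $d$ be a pseudometric on $X$. We need no relation between $d$ and the topology.

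\begin{definition}[Size and minimal basis]
The \emph{size} $s(Y)$ of $Y\subseteq X$ is its diameter. The size of a singular cycle is that of the union of the images of its simplices. Cycles $z_1,\dots,z_g$ of finite size form a \emph{minimal generator basis} if their classes are a basis of $H_1(X)$ and $\sum_j s(z_j)$ is least among all such families.
\end{definition}

\myparagraph{Two scales of a cover.}
Put $\smax(\cU)=\sup_\alpha s(U_\alpha)$. Call $\delta$ \emph{admissible} if every set of size at most $\delta$ lies in an element of $\cU$. The \emph{Lebesgue number} $\lambda(\cU)$ is the supremum of the admissible numbers. Thus every $\delta<\lambda(\cU)$ is admissible, and so is $\lambda(\cU)$ when the supremum is attained.

The following is \cite[Theorem 21]{DMW17}, with $2\smax(\cU)$ in place of $4\smax(\cU)$. The borderline case $s(z_j)=\lambda(\cU)$ is discussed in Remark~\ref{rem:lebesgue}.

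\begin{theorem}\label{thm:size}
Let $\cU$ be a path-connected cover of $X$, and let $z_1,\dots,z_g$ be a minimal generator basis of $H_1(X)$.
\begin{itemize}
\item[i.] If $s(z_j)$ is admissible, in particular if $s(z_j)<\lambda(\cU)$, then $\phi_*[z_j]=0$. The images of the remaining generators span $H_1(N(\cU))$.
\item[ii.] The classes $\phi_*[z_j]$ with $s(z_j)>2\smax(\cU)$ are linearly independent.
\end{itemize}
\end{theorem}

For the proof we describe the kernel of $\phi_*$. Call a $1$-cycle \emph{local} if it lies in one cover element or in the union of two that meet. A local cycle has size at most $2\smax(\cU)$.

\begin{proposition}\label{prop:kernel}
The kernel of $\phi_*$ is spanned by the classes of local cycles.
\end{proposition}

\begin{proof}
Let $z$ be a $1$-cycle in $X$. We first give it a trace. Cutting a path $p$ in two at a parameter $r$ does not change the class of $z$, as one sees by composing $p$ with the affine map from a triangle to $[0,1]$ with vertex values $0,r,1$. Since $\cU$ is open, we may therefore assume that each path of $z$ lies in some $U_\alpha$. Label it with one such $\alpha$, and let $c_\alpha$ be the sum of the paths labeled $\alpha$. An even number of path ends meet at each point $x$. Pair them up, and add $x$ to $w_{\{\alpha,\beta\}}$ for each pair with labels $\alpha\ne\beta$. Pairs with equal labels cancel in $\partial c_\alpha$, so \eqref{eq:cut} holds. Let $\gamma$ be the resulting trace.

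Suppose that $\phi_*[z]=0$. By Proposition~\ref{prop:trace}, $\gamma=\partial D$ for a simplicial $2$-chain $D$. For each triangle $t$ of $D$, choose one point of $U_t$ and add it to $w_e$ for all three edges $e$ of $t$. This preserves \eqref{eq:cut}, because each vertex of $t$ lies on two of its edges. It changes the trace to $\gamma+\partial D=0$, so every $w_e$ is now even.

By Fact~\ref{fact:parity}, for each $\alpha\in e$ there is a $b_{\alpha,e}\in C_1(U_\alpha)$ with $\partial b_{\alpha,e}=w_e$; take it to be zero when $w_e=0$. Then
\[
z=\sum_\alpha\Big(c_\alpha+\sum_{e\ni\alpha}b_{\alpha,e}\Big)
+\sum_{e=\{\alpha,\beta\}}\big(b_{\alpha,e}+b_{\beta,e}\big),
\]
since each $b_{\alpha,e}$ occurs twice. Every bracket is a local cycle.

Conversely, a local cycle needs at most two labels. Its trace is then a cycle with at most one edge, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
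(i) If $s(z_j)$ is admissible, then $z_j$ lies in one cover element, so $\phi_*[z_j]=0$. The remaining images span by Theorem~\ref{thm:surj}.

(ii) If $[z_j]$ occurs in the expansion of the class of a cycle $y$, then replacing $z_j$ by $y$ gives another basis, so $s(z_j)\le s(y)$ by minimality. Applying this to local cycles $y$, we find that $\ker\phi_*$ lies in the span of the $[z_j]$ with $s(z_j)\le2\smax(\cU)$. Hence $\phi_*$ is injective on the span of the other basis elements.
\end{proof}

\begin{remark}[The factor $2$ is optimal]
For $0<\eta<1$, let $X$ be the ellipse $x^2+y^2/\eta^2=1$ with the Euclidean metric. Cover it by the arcs $\{x<\eta\}$ and $\{x>-\eta\}$, so that $\smax\le1+3\eta$. A cycle generating $H_1(X)$ covers all of $X$ and has size $2$. It dies, because the nerve is a single edge. Letting $\eta\to0$ rules out every factor below $2$.
\end{remark}

\begin{remark}[Size exactly $\lambda(\cU)$]\label{rem:lebesgue}
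In \cite{DMW17}, $\lambda(\cU)$ is introduced as the largest admissible number, and generators of exactly that size are included in (i). Theorem~\ref{thm:size} covers them whenever this largest number exists. When the supremum is not attained, they can survive.

For example, let $X$ be a wedge of two circles $S_1,S_2$ of length $1$, covered by all open balls of radius $1/10$ in the length metric. No two balls cover a circle, so $\phi_*$ is injective by Proposition~\ref{prop:kernel}. Let $d$ be arc length on $S_2$ and arc length truncated at $1/100$ on $S_1$, with distances adding across the wedge point. Then $S_1,S_2$ form a minimal generator basis, and $s(S_1)=\lambda(\cU)=1/100$.
\end{remark}

\subsection{$H_1$-classes in mappers and multiscale mappers}

Let $f:X\to Z$ be a continuous map to a metric space, and let $\mathcal W$ be an open cover of $Z$. The pullback $f^*\mathcal W$ consists of the path components of the sets $f^{-1}(W)$, $W\in\mathcal W$. As in \cite{DMW17}, we assume that these components are open. The \emph{mapper} is $N(f^*\mathcal W)$.

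A sequence of maps of such covers $\mathcal W_0\to\cdots\to\mathcal W_n$ pulls back, each component being sent to the component that contains it. This gives the \emph{multiscale mapper} $N(f^*\mathcal W_0)\to\cdots\to N(f^*\mathcal W_n)$. Let $\phi_0$ be a nerve map for $f^*\mathcal W_0$, and let $\phi_i$ be its composite with the first $i$ of these simplicial maps. Sizes in $X$ are measured by the pseudometric $d_f(x,x')=\inf_p\operatorname{diam}(f\circ p)$, where $p$ ranges over paths from $x$ to $x'$ and $X$ is taken to be path connected.

\begin{corollary}[{cf.\ \cite[Theorems 18 and 29]{DMW17}}]
All the maps $\phi_i$ and all the maps of the multiscale mapper are surjective on $H_1$. The conclusions of Theorem~\ref{thm:size} hold for $\phi_i$, with admissibility, $\lambda$ and $\smax$ computed from $\mathcal W_i$ in $Z$.
\end{corollary}

\begin{proof}
Each $\phi_i$ is a nerve map by Section~\ref{sec:nerves}, so Theorem~\ref{thm:surj} and Corollary~\ref{cor:nerves} give surjectivity. Two points in a path component of $f^{-1}(W)$ have $d_f$-distance at most $\operatorname{diam}W$. Hence $\smax(f^*\mathcal W_i)\le\smax(\mathcal W_i)$, which gives (ii). For (i), note that $f$ does not increase distances. If $s(z_j)$ is admissible for $\mathcal W_i$, then $z_j$ lies in some $f^{-1}(W)$. It is thus a sum of cycles in path components of that set, and each of these is local.
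\end{proof}

\section{Concluding remarks}

The proof separates the roles of the hypotheses. The nerve map is analyzed only in Proposition~\ref{prop:trace}. Path connectivity of the cover enters only through Fact~\ref{fact:parity}. Openness serves only to cut a given cycle into pieces, so it plays no part in Theorem~\ref{thm:surj}. The argument is special to dimension one, where the crossings are points and parity is the only obstruction to filling them. In dimension two the crossings are $1$-cycles, which need not bound in a path-connected set, and surjectivity can indeed fail \cite[Figure 1]{DMW17}.

\end{document}
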